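\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\lda}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\cpb}[2]{\{\!|#1,#2|\!\}}
\newcommand{\parder}[2]{\frac{\partial #1}{\partial #2}}

\begin{document}

\begin{center}
\textbf{\Large A short proof of the covariant $r$-matrix structure\\[1ex] of the Lax form}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

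\centerline{\bf Abstract}
\noindent
Caudrelier and Stoppato showed, by a separate computation for each model, that the Lax forms of the sine-Gordon, nonlinear Schr\"odinger and modified Korteweg-de Vries equations are Hamiltonian and that their covariant Poisson brackets are given by the classical $r$-matrix. We replace these computations by one short argument. The zero curvature equation and the conservation of the multisymplectic form force the time component of each statement once its space component is known. Thus only the equal-time bracket of the space Lax matrix has to be computed, and the explicit time components of the Lax form and of the multisymplectic form are never needed. The argument applies to Lagrangians of any order in the space derivatives and to any matrix Lie algebra.

\section{Introduction}

The Hamiltonian theory of an integrable field theory in $1+1$ dimensions is traditionally built on one half of its Lax pair $(U,V)$. The equal-time Poisson brackets of the entries of $U$ are encoded in a classical $r$-matrix \cite{Skly,FT}, while $V$ is a derived object. It was observed in \cite{CK,ACDK} that $V$ obeys the same $r$-matrix relation, up to a sign, for a second, equal-space bracket. For the AKNS hierarchy, Avan and Caudrelier \cite{AC} traced this duality to a Lie-Poisson structure on a loop algebra.

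Caudrelier and Stoppato \cite{CS1} merged the two relations into one. Using the multisymplectic form $\Omega$ of Dickey \cite{Dickey} and the covariant bracket of Kanatchikov \cite{K}, they found that the Lax form $W=U\,dx+V\,dt$ is Hamiltonian and satisfies
\begin{equation}\label{main}
\cpb{W_1(\lda)}{W_2(\mu)}=[r_{12}(\lda,\mu),W_1(\lda)+W_2(\mu)]\,.
\end{equation}
This is Theorem 3.1 of \cite{CS1}, established there for the sine-Gordon, nonlinear Schr\"odinger (NLS) and modified Korteweg-de Vries (mKdV) equations. For each model, the proof computes $\Omega$, determines the Hamiltonian one-forms and their vector fields, and expands both sides of \eqref{main} in Pauli matrices.

The later proofs that we know also rest on an explicit description of all the components of $\Omega$ and $W$. A multi-time version of \eqref{main} for the AKNS hierarchy is obtained in \cite{CS2} from a Lagrangian multiform and special coordinates on an orbit in the loop algebra. For Zakharov-Mikhailov models, where $U$ and $V$ have simple poles at disjoint sets of points, \eqref{main} is derived in \cite{CSV} from the Kostant-Kirillov forms of the residues. Both works concern the rational $r$-matrix.

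The point of the present paper is that the time components need not be computed at all. In each of the two statements to be proved, the difference between the two sides of the $dt$ component satisfies a linear differential equation in $x$, and a look at the highest derivative shows that it vanishes. What is left for the examples is the familiar equal-time bracket of $U$ and a short irreducibility check. In particular, NLS and mKdV, which share their matrix $U$, are settled together in a few lines.

The ingredients are known. The conservation of $\Omega$ is a standard fact \cite{Zuck,Dickey}. Total derivatives twisted by a Lax connection are the differentials of Marvan's gauge complex \cite{Marvan}. Our Hamiltonian vector field is a twisted prolongation of the kind reviewed in \cite{Gaeta}, and it is a local way of writing the squared eigenfunction symmetries, see e.g.\ \cite{AKNS,IM}. Reading $[r_{12},U_1+U_2]$ as a covariant derivative of $r_{12}$ is the usual step towards the bracket of monodromy matrices \cite{FT}. To our knowledge, they have not previously been combined to prove \eqref{main}.

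Section \ref{generalities} fixes the setting. Section \ref{result} contains the general theorem and its proof. In Section \ref{examples} we verify its hypotheses for the three models, which completes the proof of the theorem of \cite{CS1}. We take from \cite{CS1} only the definitions and the data of the models, namely their Lagrangians, Lax pairs and $r$-matrices.

\section{Generalities}\label{generalities}

\subsection{Elements of variational calculus}

Let $\cA$ be the algebra of smooth functions (holomorphic, for complex fields) of the fields $\varphi_k$ and finitely many of their derivatives, all regarded as independent coordinates. There is no explicit dependence on $x,t$. Vertical forms are finite sums of products of differentials of these coordinates, with coefficients in $\cA$, and $\delta$ is their exterior differential. The total derivatives $\partial_x,\partial_t$ act on vertical forms as derivations commuting with $\delta$, and $d=dx\wedge\partial_x+dt\wedge\partial_t$.

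Let $h$ be any function of the fields and their $x$-derivatives. We consider Lagrangian densities of the following two types, each with its Cauchy data $u=(u^a)$ and a one-form $\theta$:
\begin{align}
\cL&=\tfrac12\sum_k(\partial_t\varphi_k)^2-h\,, & u&=(\varphi,\partial_t\varphi)\,, & \theta&=-\sum_k\partial_t\varphi_k\,\delta\varphi_k\,,\label{typeI}\\
\cL&=-\sum_k\theta_k(\varphi)\,\partial_t\varphi_k-h\,, & u&=\varphi\,, & \theta&=\sum_k\theta_k(\varphi)\,\delta\varphi_k\,.\label{typeII}
\end{align}
The two-form $\omega=\delta\theta$ involves only the variables $u^a$. It is nondegenerate in these variables for \eqref{typeI}, and we assume that it is so for \eqref{typeII}.

Put $u^a_j=\partial_x^ju^a$ and let $\cB\subset\cA$ be the algebra of functions of the $u^a_j$. Integration by parts in $x$ gives $\delta h=\sum_k\frac{\delta h}{\delta\varphi_k}\delta\varphi_k-\partial_x\chi$, where $\chi$ is a one-form over $\cB$, i.e.\ one involving only the coordinates $u^a_j$. Hence
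\begin{equation}\label{variation}
\delta\cL=\sum_kE_k\,\delta\varphi_k-\partial_t\theta+\partial_x\chi\,.
\end{equation}
For both types, the Euler-Lagrange equations $E_k=0$ amount to an evolution system $\partial_tu^a=K^a$ with $K^a\in\cB$. We denote by $D_t$ the derivation of forms over $\cB$ which commutes with $\delta$ and satisfies $D_tu^a_j=\partial_x^jK^a$. It commutes with $\partial_x$.

\subsection{Multisymplectic form and covariant bracket}

Equation \eqref{variation} says that $\delta(\cL\,dx\wedge dt)=\sum_kE_k\,\delta\varphi_k\wedge dx\wedge dt-d\Omega^{(1)}$ with $\Omega^{(1)}=\theta\wedge dx+\chi\wedge dt$. The multisymplectic form is therefore
\begin{equation}
\Omega=\delta\Omega^{(1)}=\omega\wedge dx+\eta\wedge dt\,,\qquad\eta=\delta\chi\,.
\end{equation}
All we need to know about $\eta$ is that it is a form over $\cB$ which obeys a conservation law.

\begin{proposition}\label{conservation}
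We have $D_t\omega=\partial_x\eta$.
\end{proposition}
\begin{proof}
Applying $\delta$ to \eqref{variation} gives $\partial_t\omega-\partial_x\eta=\sum_k\delta E_k\wedge\delta\varphi_k$. Now substitute $\partial_x^jD_t^l\varphi_k$ for each coordinate $\partial_x^j\partial_t^l\varphi_k$. This substitution commutes with $\delta$, fixes the forms over $\cB$, turns $\partial_t\omega$ into $D_t\omega$ and sends $E_k$ to zero.
\end{proof}

\begin{definition}[\cite{K,CS1}]
A horizontal one-form $F$ is \emph{Hamiltonian} if $X_F\ip\Omega=\delta F$ for some vector field $X_F$. The \emph{covariant Poisson bracket} of two Hamiltonian one-forms is $\cpb{F}{G}=-X_F\ip\delta G$.
\end{definition}

The bracket also equals $X_G\ip\delta F$, so it does not depend on the choice of $X_F$. For functions $v,w$ of $u$ alone, the \emph{equal-time bracket} is $\{v,w\}_S=\xi_v(w)$, where $\xi_v\ip\omega=\delta v$.

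\subsection{The Lax form and the auxiliary space notation}

Let $\g$ be a complex matrix Lie algebra with basis $(e_i)$. By a \emph{Lax form} we mean a $\g$-valued form $W(\lda)=U(\lda)\,dx+V(\lda)\,dt$ such that $U$ is a function of $u$ alone, the entries of $V$ lie in $\cB$, and the equations of motion imply the zero curvature equation, that is,
\begin{equation}\label{ZC}
D_tU-\partial_xV+[U,V]=0\,.
\end{equation}
As usual, $Z_1=Z\otimes\id$ and $Z_2=\id\otimes Z$ for a matrix $Z$. Brackets are taken componentwise: if $W=\sum_iW^ie_i$, then $\cpb{W_1(\lda)}{W_2(\mu)}=\sum_{i,j}\cpb{W^i(\lda)}{W^j(\mu)}\,e_i\otimes e_j$, and likewise for $\{~,~\}_S$. For a $\g$-valued vector field $X=\sum_iX^ie_i$, a scalar form $\alpha$ and a matrix function $Z$, we write
\[
X\ip\alpha=\sum_i(X^i\ip\alpha)\,e_i\,,\qquad X_1(Z_2)=\sum_ie_i\otimes X^i(Z)\,.
\]
Finally, $r_{12}=r_{12}(\lda,\mu)$ denotes an element of $\g\otimes\g+\mathbb{C}\,\id\otimes\id$ that does not depend on the fields.

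\section{The main result: From the equal-time bracket to the covariant bracket}\label{result}

\begin{theorem}\label{main_th}
Let $W$ be a Lax form for a Lagrangian of type \eqref{typeI} or \eqref{typeII}. Then $W(\lda)$ is Hamiltonian. Moreover, \eqref{main} holds at every pair $(\lda,\mu)$ for which
\begin{enumerate}
\item[\rm(i)] $\{U_1(\lda),U_2(\mu)\}_S=-[r_{12},U_1(\lda)+U_2(\mu)]$, and
\item[\rm(ii)] no nonzero element of $\g\otimes\g$ commutes with $U_1(\lda)+U_2(\mu)$ for all values of $u$.
\end{enumerate}
\end{theorem}

Condition (i) is Sklyanin's relation, in the sign convention of \cite{CS1}. It is necessary, being the $dx$ component of \eqref{main}. Neither condition involves $h$, $\eta$ or $V$. The proof consists of two applications of the following observation.

\begin{lemma}\label{top}
Let $Q$ be a matrix function and $\alpha$ a matrix-valued vertical one-form, both over $\cB$. If $\partial_x\alpha-[Q,\alpha]$ contains no $\delta u^a_j$ with $j\geq1$, then $\alpha=0$.
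\end{lemma}
\begin{proof}
Otherwise, take a term $\alpha_{a,n}\,\delta u^a_n\neq0$ of $\alpha$ with $n\ge0$ maximal. The coefficient of $\delta u^a_{n+1}$ in $\partial_x\alpha-[Q,\alpha]$ is $\alpha_{a,n}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_th}]
\emph{The Lax form is Hamiltonian.} Put $\nabla_x=\partial_x-[U(\lda),\,\cdot\,]$ and $\nabla_t=D_t-[V(\lda),\,\cdot\,]$. Since $\omega$ is nondegenerate, the rules
\begin{equation}\label{defX}
X\ip\omega=\delta U(\lda)\,,\qquad X(u^a_{j+1})=\nabla_xX(u^a_j)
\end{equation}
define a $\g$-valued vertical vector field $X$ on $\cB$. Define a second one by $Y(u^a_j)=\nabla_tX(u^a_j)-X(D_tu^a_j)$. For every scalar vertical form $\alpha$ over $\cB$,
\begin{equation}\label{commute}
\nabla_x(X\ip\alpha)=X\ip\partial_x\alpha\,,\qquad
\nabla_t(X\ip\alpha)=X\ip D_t\alpha+Y\ip\alpha\,.
\end{equation}
Indeed, for $\alpha=\delta u^a_j$ these are the definitions, and the Leibniz rule gives the general case.

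Applying $\delta$ to \eqref{ZC} gives $\nabla_x\delta V=\nabla_t\delta U$. With \eqref{commute} and Proposition \ref{conservation}, we get
\begin{equation}\label{key1}
\nabla_x(\delta V-X\ip\eta)=\nabla_t(X\ip\omega)-X\ip D_t\omega=Y\ip\omega\,.
\end{equation}
The right-hand side contains only the differentials $\delta u^a$. By Lemma \ref{top}, $\delta V=X\ip\eta$, and so $X\ip\Omega=\delta W(\lda)$. Equation \eqref{key1} now reads $Y\ip\omega=0$, whence also $Y(u^a)=0$.

\medskip
\emph{The $r$-matrix relation.} From now on, the index $1$ carries the parameter $\lda$ and the index $2$ carries $\mu$. By the first part,
\[
\cpb{W_1}{W_2}=-A\,dx-B\,dt\,,\qquad A=X_1(U_2)=\{U_1,U_2\}_S\,,\qquad B=X_1(V_2)\,.
\]
The operators $\hn_x=\partial_x-[U_1+U_2,\,\cdot\,]$ and $\hn_t=D_t-[V_1+V_2,\,\cdot\,]$ commute by \eqref{ZC}. As $r_{12}$ is constant, the right-hand side of \eqref{main} is $\hn_xr_{12}\,dx+\hn_tr_{12}\,dt$. Condition (i) says that $A+\hn_xr_{12}=0$, and we have to show that the $\g\otimes\g$-valued function $C=B+\hn_tr_{12}$ vanishes.

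Since $Y(u^a)=0$, the vector field $Y$ annihilates the entries of $U(\mu)$. Thus \eqref{commute} gives $X_1(D_tU_2)=D_tA-[V_1,A]$ and $X_1(\partial_xV_2)=\partial_xB-[U_1,B]$. Also $X_1([U_2,V_2])=[A,V_2]+[U_2,B]$. Applying $X_1$ to the zero curvature equation for $(U_2,V_2)$ therefore yields $\hn_tA=\hn_xB$, and
\begin{equation}\label{key2}
\hn_xC=\hn_t\big(A+\hn_xr_{12}\big)=0\,.
\end{equation}
Applying $\delta$, we find $\hn_x\delta C=[\delta U_1+\delta U_2,C]$, which contains only the differentials $\delta u^a$. By Lemma \ref{top}, $\delta C=0$, so $C$ is constant. Then \eqref{key2} says that $C$ commutes with $U_1+U_2$, and $C=0$ by (ii).
\end{proof}

Although the proof uses $D_t$, the conclusions are identities between forms over the subalgebra $\cB$ of $\cA$, in which $D_t$ does not appear. They therefore hold off shell, as in \cite{CS1}. Only the components of $X$ along the finitely many coordinates present in $\Omega$ and $W$ enter them, and all its other components may be set to zero.

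The $dt$ component of \eqref{main} is the equal-space relation $\{V_1,V_2\}_T=[r_{12},V_1+V_2]$ recalled in the introduction, where $\{v,w\}_T=-\zeta_v(w)$ and $\zeta_v\ip\eta=\delta v$.

\section{Examples}\label{examples}

We now check (i) and (ii) for the three models, with the Lagrangians, Lax pairs and $r$-matrices of \cite{CS1}. Here $\g=\mathrm{sl}(2,\mathbb{C})$, the $\sigma_i$ are the Pauli matrices and $\sigma_\pm=\frac12(\sigma_1\pm i\sigma_2)$.

Let $\mathfrak{a}$ be the Lie algebra generated by the values of $U_1(\lda)+U_2(\mu)$. In all three models $U(\lda)$ takes some non-diagonal value, and then
\begin{equation}\label{criterion}
\text{condition (ii) holds as soon as }\ \sigma_3\otimes\id\in\mathfrak{a}\,.
\end{equation}
Indeed, an element of $\g\otimes\g$ that commutes with $\sigma_3\otimes\id$ has the form $\sigma_3\otimes Z$. If it also commutes with $[\sigma_3,U(\lda)]\otimes\id\in\mathfrak{a}$, whose first factor is off-diagonal and nonzero, then $Z=0$.

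\subsection{A relativistic example: the sine-Gordon model}

The Lagrangian is of type \eqref{typeI}, with one field $\phi$ and $h=\frac12\phi_x^2+\frac{m^2}{\beta^2}(1-\cos\beta\phi)$, where $m,\beta\neq0$. Thus $\Omega=\delta\phi\wedge\delta\phi_t\wedge dx+\delta\phi\wedge\delta\phi_x\wedge dt$. The Lax pair is $U=M-\frac{i\beta}{4}\phi_t\sigma_3$, $V=N-\frac{i\beta}{4}\phi_x\sigma_3$, with
\[
M=-ik_0\sin\tfrac{\beta\phi}{2}\,\sigma_1-ik_1\cos\tfrac{\beta\phi}{2}\,\sigma_2\,,\qquad
N=-ik_1\sin\tfrac{\beta\phi}{2}\,\sigma_1-ik_0\cos\tfrac{\beta\phi}{2}\,\sigma_2\,,
\]
and $k_0(\lda)=\frac m4(\lda+\lda^{-1})$, $k_1(\lda)=\frac m4(\lda-\lda^{-1})$. Put $\Sigma=\sigma_3\otimes\sigma_3$.

\begin{theorem}\label{th_SG}
The sine-Gordon Lax form is Hamiltonian and satisfies \eqref{main} with
\[
r_{12}=f\,(\id\otimes\id-\Sigma)+g\,(\sigma_1\otimes\sigma_1+\sigma_2\otimes\sigma_2)\,,\qquad
f=-\frac{\beta^2}{16}\frac{\lda^2+\mu^2}{\lda^2-\mu^2}\,,\quad g=\frac{\beta^2}{8}\frac{\lda\mu}{\lda^2-\mu^2}\,.
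\]
\end{theorem}
\begin{proof}
(i) Since $\omega=\delta\phi\wedge\delta\phi_t$ and $\partial M/\partial\phi=\frac{i\beta}{2}\sigma_3N$,
\[
\{U_1,U_2\}_S=\parder{U_1}{\phi_t}\parder{U_2}{\phi}-\parder{U_1}{\phi}\parder{U_2}{\phi_t}
=-\frac{\beta^2}{8}\,\Sigma\,\big(N_1(\lda)-N_2(\mu)\big)\,.
\]
The matrix $r_{12}$ commutes with $\sigma_3\otimes\id+\id\otimes\sigma_3$. For $Z=\sigma_1,\sigma_2$ it satisfies $[r_{12},Z_1]=-2\Sigma(fZ_1+gZ_2)$ and $[r_{12},Z_2]=-2\Sigma(fZ_2+gZ_1)$. Hence
\[
[r_{12},U_1+U_2]=-2\Sigma\,\Big(\big(fM(\lda)+gM(\mu)\big)_1+\big(fM(\mu)+gM(\lda)\big)_2\Big)\,.
\]
From $f\lda^{\pm1}+g\mu^{\pm1}=\mp\frac{\beta^2}{16}\lda^{\pm1}$ we get $fM(\lda)+gM(\mu)=-\frac{\beta^2}{16}N(\lda)$. Exchanging $\lda$ and $\mu$ changes the signs of $f$ and $g$, so $fM(\mu)+gM(\lda)=\frac{\beta^2}{16}N(\mu)$. This proves (i).

(ii) The algebra $\mathfrak{a}$ contains the coefficients of $\phi_t$, $\sin\frac{\beta\phi}{2}$ and $\cos\frac{\beta\phi}{2}$ in $U_1+U_2$. Up to nonzero factors, the first of these and the commutator of the other two are
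\[
\sigma_3\otimes\id+\id\otimes\sigma_3\qquad\text{and}\qquad (k_0k_1)(\lda)\,\sigma_3\otimes\id+(k_0k_1)(\mu)\,\id\otimes\sigma_3\,.
\]
So \eqref{criterion} and Theorem \ref{main_th} give \eqref{main} whenever $(k_0k_1)(\lda)\neq(k_0k_1)(\mu)$. By \eqref{defX}, both sides of \eqref{main} are rational in $\lda,\mu$, so they agree wherever they are defined.
\end{proof}

\subsection{Nonrelativistic examples: the NLS and mKdV equations}

Both models have two complex fields $q,r$, a Lagrangian of type \eqref{typeII} and the same space Lax matrix:
\begin{equation}\label{AKNS}
\cL=\tfrac i2(rq_t-qr_t)-h\,,\qquad\omega=i\,\delta q\wedge\delta r\,,\qquad U(\lda)=-\tfrac{i\lda}{2}\sigma_3+q\sigma_++r\sigma_-\,.
\end{equation}
Let $P=\sigma_+\otimes\sigma_-+\sigma_-\otimes\sigma_++\frac12(\sigma_3\otimes\sigma_3+\id\otimes\id)$ be the permutation matrix.

\begin{theorem}\label{th_AKNS}
For any $h$, any $\mathrm{sl}(2,\mathbb{C})$-valued Lax form with $\cL$ and $U$ as in \eqref{AKNS} is Hamiltonian and satisfies \eqref{main} with $r_{12}=P/(\mu-\lda)$.
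\end{theorem}
\begin{proof}
(i) Since $P$ commutes with $U_1(\lda)+U_2(\lda)$ and $U(\mu)-U(\lda)=-\frac i2(\mu-\lda)\sigma_3$,
\[
-[r_{12},U_1(\lda)+U_2(\mu)]=\tfrac i2[P,\id\otimes\sigma_3]=i(\sigma_+\otimes\sigma_--\sigma_-\otimes\sigma_+)\,.
\]
This is $\{U_1,U_2\}_S$, because $\{q,r\}_S=i$.

(ii) The algebra $\mathfrak{a}$ contains $\lda\,\sigma_3\otimes\id+\mu\,\id\otimes\sigma_3$, the two matrices $\sigma_\pm\otimes\id+\id\otimes\sigma_\pm$, and their commutator $\sigma_3\otimes\id+\id\otimes\sigma_3$. As $\lda\neq\mu$, \eqref{criterion} applies.
\end{proof}

The two models of \cite{CS1} are instances of this theorem. We list their remaining data only to identify them. For NLS,
\begin{align*}
h&=q_xr_x+q^2r^2\,,\qquad\eta=\delta r\wedge\delta q_x+\delta q\wedge\delta r_x\,,\\
V&=-i\big(\tfrac12\lda^2+qr\big)\sigma_3+(\lda q+iq_x)\sigma_++(\lda r-ir_x)\sigma_-\,,
\end{align*}
and for mKdV,
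\begin{align*}
h&=\tfrac i2(r_{xx}q_x-q_{xx}r_x)+\tfrac{3i}{2}qr(qr_x-rq_x)\,,\\
\eta&=i\,(\delta q_{xx}\wedge\delta r-\delta r_{xx}\wedge\delta q+\delta r_x\wedge\delta q_x-6qr\,\delta q\wedge\delta r)\,,\\
V&=\big(\tfrac i2\lda^3+i\lda qr+qr_x-rq_x\big)\sigma_3+(q_{xx}-i\lda q_x-\lda^2q-2q^2r)\sigma_+\\
&\qquad+(r_{xx}+i\lda r_x-\lda^2r-2qr^2)\sigma_-\,.
\end{align*}
Theorems \ref{th_SG} and \ref{th_AKNS} together prove the main theorem of \cite{CS1} for all three models.

\section*{Conclusions}

For the Lagrangians considered here, a Lax form is always Hamiltonian, with the vector field \eqref{defX}. Under the irreducibility condition (ii), its covariant $r$-matrix relation is equivalent to the equal-time one. This explains why $U$ and $V$ share their $r$-matrix, and why passing from NLS to mKdV, or to any higher AKNS flow, requires no new computation.

The proof uses in an essential way that $U$ and $\omega$ contain no $x$-derivatives of the Cauchy data. It therefore does not address non-ultralocal models.

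\end{document}
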